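\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\lam}{\lambda}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\inj}{inj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}{Conjecture}
\newtheorem{question}{Question}

\begin{document}
\title{Counting independent sets in graphs of large degree and given girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge 3$ and let $g\ge 6$ be even, and suppose that a $(d,g)$-Moore graph exists. We prove that, whenever $(1+\lam)^d\ge d^{2g^2}$, the normalized independence polynomial at $\lam$ is maximized over $d$-regular graphs of girth at least $g-1$ only by unions of Moore graphs. For the total number of independent sets this covers all but finitely many such pairs $(d,g)$. Previously the maximum was known only for $(d,g)=(3,6)$, by a theorem of Perarnau and Perkins.

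Perarnau and Perkins conjectured that every Moore graph is extremal. We show that this is false: among projective planes of the same large order, a plane with more Fano subplanes has fewer independent sets.
\end{abstract}

\maketitle

\section{Independent sets in regular graphs}

The $d$-regular graph with the most independent sets per vertex is $K_{d,d}$. This was proved by Kahn~\cite{Kahn} for bipartite graphs and by Zhao~\cite{Zhao} in general. Write $\mathcal I(G)$ for the family of independent sets of $G$, and let
\[
P_G(\lam)=\sum_{I\in\mathcal I(G)}\lam^{|I|}
\]
be the \emph{independence polynomial}. Together with work of Galvin and Tetali~\cite{GT}, these results give a weighted statement.

\begin{theorem}[Kahn, Galvin--Tetali, Zhao~\cite{Kahn,GT,Zhao}]\label{thm:Kdd}
If $G$ is $d$-regular and $\lam>0$, then
\[
\frac{1}{|V(G)|}\log P_G(\lam)\le \frac1{2d}\log P_{K_{d,d}}(\lam).
\]
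\end{theorem}

The \emph{hard-core model} at fugacity $\lam$ picks $I\in\mathcal I(G)$ with probability $\lam^{|I|}/P_G(\lam)$, and its \emph{occupancy fraction} is $\alpha_G(\lam)=\E|I|/|V(G)|$. Perarnau and Perkins asked which graph replaces $K_{d,d}$ when short cycles are forbidden. They found that for cubic graphs of girth at least $5$ it is the Heawood graph $H_{3,6}$.

\begin{theorem}[Perarnau, Perkins~\cite{PP}]\label{thm:PP}
If $G$ is cubic of girth at least $5$ and $\lam>0$, then $\alpha_G(\lam)\le\alpha_{H_{3,6}}(\lam)$, and consequently
\[
\frac{1}{|V(G)|}\log P_G(\lam)\le \frac1{14}\log P_{H_{3,6}}(\lam).
\]
\end{theorem}

Both $K_{d,d}$ and $H_{3,6}$ are Moore graphs. For even $g$ put
\[
M=M(d,g)=\sum_{j=0}^{g/2-1}(d-1)^j .
\]
A $d$-regular graph of girth at least $g$ has at least $2M$ vertices, and it is a \emph{$(d,g)$-Moore graph} if it has exactly $2M$. Such a graph is connected and bipartite. For $d\ge3$ and even $g\ge 6$, Moore graphs exist only if $g\in\{6,8,12\}$, by the Feit--Higman theorem~\cite{FH}, and for these $g$ they exist whenever $d-1$ is a prime power (see~\cite[Chapter~23]{Biggs}). The $(q+1,6)$-Moore graphs are the incidence graphs of the projective planes of order $q$. The following is the even-girth half of~\cite[Conjecture~1]{PP}.

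\begin{conj}[Perarnau, Perkins~\cite{PP}]\label{conj:Moore}
Let $g$ be even and let $G^*$ be a $(d,g)$-Moore graph. Every $d$-regular graph $G$ of girth at least $g-1$ satisfies
\[
\frac1{|V(G)|}\log|\mathcal I(G)|\le\frac1{|V(G^*)|}\log|\mathcal I(G^*)|.
\]
\end{conj}

To our knowledge, Theorem~\ref{thm:PP} was the only case with $d\ge3$ and $g\ge6$ that had been decided. Here we show that for all but finitely many pairs $(d,g)$ the conjecture holds for a suitable choice of $G^*$, and that for infinitely many pairs it fails for some choice of $G^*$.

\subsection{Moore graphs of even girth}

Our main result gives an explicit value that separates the Moore graphs from all other connected graphs.

\begin{theorem}\label{thm:main}
Let $d\ge3$, let $g\ge6$ be even, and let $\lam>0$ satisfy
\begin{equation}\label{eq:hyp}
(1+\lam)^d\ge d^{2g^2}.
\end{equation}
Let $G$ be a connected $d$-regular graph of girth at least $g-1$. If $G$ is not a $(d,g)$-Moore graph, then
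\begin{equation}\label{eq:main}
\frac1{|V(G)|}\log P_G(\lam)<\frac12\log(1+\lam)+\frac{\log 2}{2M}.
\end{equation}
If $G$ is a $(d,g)$-Moore graph, then the opposite strict inequality holds.
\end{theorem}

For fixed $g$ and large $d$, condition~\eqref{eq:hyp} reads $\lam\ge(2g^2+o(1))\frac{\log d}{d}$. Since $P_G$ is multiplicative over components, we obtain the extremal graphs.

\begin{cor}\label{cor:main}
Under the hypotheses on $d,g,\lam$ in Theorem~\ref{thm:main}, suppose that a $(d,g)$-Moore graph exists, and let $G^*$ be one for which $P_{G^*}(\lam)$ is largest. Then every $d$-regular graph $G$ of girth at least $g-1$ satisfies
\[
\frac1{|V(G)|}\log P_G(\lam)\le\frac1{2M}\log P_{G^*}(\lam),
\]
with equality exactly when each component of $G$ is a $(d,g)$-Moore graph whose independence polynomial takes the value $P_{G^*}(\lam)$ at $\lam$.

This applies to the number of independent sets $(\lam=1)$ when $g=6$ and $d\ge700$, when $g=8$ and $d\ge1400$, and when $g=12$ and $d\ge3400$.
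\end{cor}

Theorem~\ref{thm:main} also gives a bound when no Moore graph exists. For instance, for every $d\ge700$, a connected $d$-regular graph on $n$ vertices with girth at least $5$ is either the incidence graph of a projective plane or has fewer than $2^{n/2+n/(2d^2-2d+2)}$ independent sets. The second term in this exponent replaces the term $(1+o(1))n/(2d)$ given by Theorem~\ref{thm:Kdd}.

We work with $P_G$ because the occupancy form of Theorem~\ref{thm:PP} does not generalize. Cambie and Jooken~\cite{CJ} showed that the $(4,6)$- and $(3,8)$-Moore graphs fail to maximize $\alpha_G(\lam)$ for $\lam>37$ and $\lam>17$ respectively. By Corollary~\ref{cor:main}, these two graphs do maximize the normalized independence polynomial for all large $\lam$. We do not cover small $d$ at $\lam=1$, nor fugacities violating~\eqref{eq:hyp}; in particular our results do not contain Theorem~\ref{thm:PP}.

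\subsection{Projective planes}

The choice of $G^*$ in Corollary~\ref{cor:main} matters. For a projective plane $\Pi$, let $P_\Pi$ be the independence polynomial of its incidence graph. Let $F(\Pi)$ be the number of its Fano subplanes, that is, the number of copies of $H_{3,6}$ in the incidence graph.

\begin{theorem}\label{thm:planes}
Let $\Pi$ and $\Pi'$ be projective planes of the same order $q\ge512$, and let $\lam\ge1$. If $F(\Pi)>F(\Pi')$, then $P_\Pi(\lam)<P_{\Pi'}(\lam)$.
\end{theorem}

\begin{cor}\label{cor:planes}
Let $q$ be a prime power and let $\lam\ge1$.
\begin{enumerate}
\item If $q\ge512$ is even, then the Desarguesian plane $\PG(2,q)$ is the unique \emph{minimizer} of $P_\Pi(\lam)$ among planes of order $q$. Conjecture~\ref{conj:Moore} is false when $G^*$ is its incidence graph.
\item If $q\ge700$ is odd, and $G$ maximizes $\frac1{|V(G)|}\log P_G(\lam)$ over $(q+1)$-regular graphs of girth at least $5$, then each component of $G$ is the incidence graph of a plane with no Fano subplane.
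\end{enumerate}
\end{cor}

Section~\ref{sec:method} describes the method and its sources. In Section~\ref{sec:bip} we prove~\eqref{eq:main} for bipartite graphs, and in Section~\ref{sec:odd} we complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:planes} contains the proofs of Theorem~\ref{thm:planes} and Corollary~\ref{cor:planes}, and Section~\ref{sec:ext} collects some extensions and open problems.

\section{On the method and related work}\label{sec:method}

Theorem~\ref{thm:PP} was proved by the occupancy method of Davies, Jenssen, Perkins and Roberts~\cite{DJPR}, through a linear program over local configurations. Davies, Jenssen and Perkins~\cite{DJP} later used the cluster expansion to study independent sets of small density in regular graphs of given girth, which corresponds to small $\lam$. Our argument uses entropy, and works at large fugacity.

The guiding picture is that a typical independent set in a bipartite graph of large degree lies, locally, almost entirely in one of the two sides. We call this choice of side the \emph{phase}. The first term on the right of~\eqref{eq:main} accounts for the choices within a side. The second term is the entropy of the phase: one bit for every $2M$ vertices.

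Kahn's proof~\cite{Kahn} pays for the phase separately in each neighborhood, and so spends one bit for every $2d$ vertices. To avoid this we first reveal the phase on a random set of density about $1/d$. We take the idea of such a sparse exposure from the work of Hadas and Peled~\cite{HP}, who prove long-range order for the hard-core model at fugacities of order $\frac{\log d}{d}$. An extremal result requires the exact entropy of the exposure, and not only its order of magnitude. We obtain it by applying Shearer's inequality to the trees that appear in the Moore bound. In a connected graph that is not a Moore graph these trees can be extended, and this yields a gain of order $d^{-g}$ per vertex, which exceeds all error terms. Non-bipartite graphs are handled by Zhao's inequality~\cite{Zhao} for the bipartite double cover.

For Theorem~\ref{thm:planes} we follow Glynn~\cite{Glynn} (see also~\cite{KKLPW}), who showed that the number of $k$-arcs in a plane depends only on its order for $k\le6$, and on its order and its number of Fano subplanes for $k=7$.

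All logarithms, including those in the entropy $H$, are natural. Besides the chain rule and the fact that conditioning does not increase entropy, we use three standard inequalities.
\begin{enumerate}
\item[(E1)] (Shearer~\cite{CGFS}.) Let $Y=(Y_i)$ be a finite family of discrete random variables. Suppose that index sets $U_j$ carry rational weights $w_j\ge0$ with $\sum_{j:\,i\in U_j}w_j=t$ for every $i$. Then for any discrete $Z$,
\[
t\,H(Y\mid Z)\le\sum_jw_jH(Y_{U_j}\mid Z).
\]
\item[(E2)] (Gibbs.) If $Y$ is a random subset of a finite set $W$ and $\mu>0$, then $H(Y)+\E|Y|\log\mu\le|W|\log(1+\mu)$.
\item[(E3)] If $Y,Y'$ take values in $\{0,1\}$ and $K\ge0$, then
\[
H(Y\mid Y')\le K\Pr[Y\ne Y']+e^{-K}.
\]
\end{enumerate}
For (E3), note that $Y$ is determined by $Y'$ and the indicator of $\{Y\ne Y'\}$, and apply (E2) to this indicator with $|W|=1$ and $\mu=e^{-K}$.

\section{Proof of Theorem~\ref{thm:main} for bipartite graphs}\label{sec:bip}

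Fix $d,g,\lam$ as in Theorem~\ref{thm:main}, and set
\[
q=d-1,\qquad r=g/2,\qquad s=\lfloor r/2\rfloor,\qquad L=\log(1+\lam),\qquad K=(g+1)\log d .
\]
Let $G$ be a connected $d$-regular bipartite graph of girth at least $g$ that is not a $(d,g)$-Moore graph. Its sides $A$ and $B$ have a common size $m>M$. In this notation~\eqref{eq:main} becomes
\begin{equation}\label{eq:goal}
\frac1m\log P_G(\lam)<L+\frac{\log2}{M}.
\end{equation}

Draw $I$ from the hard-core model and let $X=I\cap B$. For $a\in A$, let $Q_a=1$ if $N(a)\cap X=\emptyset$, and $Q_a=0$ otherwise. This variable records the phase at $a$. For $S\subseteq A$ write $Q_S=(Q_a)_{a\in S}$.

For $a,a'\in A$ define
\[
\delta(a,a')=\Pr[Q_a\ne Q_{a'}],
\]
and note that $\delta$ satisfies the triangle inequality. Let $\Gamma(a)$ be the set of vertices at distance $2$ from $a$. Since $G$ has no $4$-cycles, $|\Gamma(a)|=dq$, and each vertex of $\Gamma(a)$ has exactly one common neighbor with $a$. Let
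\[
\bar\delta=\frac1{mdq}\sum_{a\in A}\sum_{a'\in\Gamma(a)}\delta(a,a').
\]

\subsection{Exposing the phase}

Given $S\subseteq A$, call $b\in B$ \emph{blocked} if it has a neighbor $a'\in S$ with $Q_{a'}=1$. The blocked vertices are determined by $Q_S$, and none of them lies in $X$. Let $D(S)$ be the expected number of edges $ab$, with $a\in A$ and $b\in B$, such that $Q_a=0$ and $b$ is blocked.

\begin{lemma}\label{lem:expose}
For every $S\subseteq A$,
\[
\log P_G(\lam)\le mL+H(Q_S)+\frac1d\sum_{a\in A}H(Q_a\mid Q_S)-\frac Ld\,D(S).
\]
\end{lemma}

\begin{proof}
Each value of $X$ has probability $\lam^{|X|}(1+\lam)^{\sum_aQ_a}/P_G(\lam)$. Taking logarithms and expectations,
\begin{equation}\label{eq:free}
\log P_G(\lam)=H(X)+\E|X|\log\lam+L\sum_{a\in A}\Pr[Q_a=1].
\end{equation}
Put $X_a=X\cap N(a)$. We have $H(X)=H(Q_S)+H(X\mid Q_S)$, and the sets $N(a)$ cover each vertex of $B$ exactly $d$ times. As $Q_a$ is a function of $X_a$, inequality (E1) gives
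\begin{multline*}
H(X)+\E|X|\log\lam\le H(Q_S)+\frac1d\sum_{a\in A}H(Q_a\mid Q_S)\\
+\frac1d\sum_{a\in A}\Bigl(H(X_a\mid Q_a,Q_S)+\E|X_a|\log\lam\Bigr).
\end{multline*}
Let $W_a$ be empty if $Q_a=1$, and the set of unblocked neighbors of $a$ if $Q_a=0$. Then $W_a$ is determined by $(Q_a,Q_S)$ and contains $X_a$. By (E2), applied conditionally, the summand in the last line is at most $L\,\E|W_a|$. Finally,
\[
\sum_{a\in A}\E|W_a|=d\sum_{a\in A}\Pr[Q_a=0]-D(S).
\]
Substituting into~\eqref{eq:free} proves the lemma.
\end{proof}

We now choose $S$ at random, independently of $I$. Put each vertex of $A$ in a set $S_0$ independently with probability $1/d$, and let
\[
S=S_0\cup\{a\in A:\Gamma(a)\cap S_0=\emptyset\}.
\]
Every $a\in A$ lies in $S$ with the same probability
\begin{equation}\label{eq:sigma}
\sigma=\frac1d+\Bigl(1-\frac1d\Bigr)^{dq+1}\le\frac6{5d}.
\end{equation}
The inequality holds because $(2/3)^7<1/15$ when $d=3$, and $e^{-q}<1/(5d)$ when $d\ge4$. Below, entropies are computed for a fixed $S$, and $\E_S$ denotes the average over $S$. We estimate the three terms of Lemma~\ref{lem:expose} that depend on $S$, starting with the last two.

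\begin{claim}\label{cla:gain}
$\E_S D(S)\ge\frac5{18}\,dm\bar\delta$.
\end{claim}

\begin{proof}
Fix $X$, and let $k_b$ be the number of neighbors $a$ of $b\in B$ with $Q_a=1$. Over the choice of $S$, the vertex $b$ is blocked with probability at least $1-(1-1/d)^{k_b}$. By concavity, for $0\le k\le q$,
\[
1-\Bigl(1-\frac1d\Bigr)^k\ge\frac kq\Bigl(1-\Bigl(1-\frac1d\Bigr)^{q}\Bigr)\ge\frac{5k}{9q},
\]
since $(1-1/d)^{d-1}\le4/9$ for $d\ge3$. A blocked vertex $b$ lies on $d-k_b$ of the edges being counted, and this number is $0$ if $k_b=d$. Hence
\[
\E_SD(S)\ge\frac5{9q}\sum_{b\in B}\E\bigl[k_b(d-k_b)\bigr].
\]
There are $2k_b(d-k_b)$ ordered pairs of neighbors $a,a'$ of $b$ with $Q_a\ne Q_{a'}$. The last sum therefore equals $mdq\bar\delta/2$.
\end{proof}

\begin{claim}\label{cla:predict}
$\E_S\sum_{a\in A}H(Q_a\mid Q_S)\le m\bigl(K\bar\delta+e^{-K}\bigr)$.
\end{claim}

\begin{proof}
If $a\in S$, then $H(Q_a\mid Q_S)=0$. Otherwise $\Gamma(a)\cap S_0$ is non-empty, and we choose $a'$ uniformly from it. By (E3),
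\[
H(Q_a\mid Q_S)\le H(Q_a\mid Q_{a'})\le K\delta(a,a')+e^{-K}.
\]
By symmetry, each vertex of $\Gamma(a)$ is chosen as $a'$ with overall probability at most $1/(dq)$. Averaging and summing over $a$ gives the claim.
\end{proof}

\subsection{The entropy of the exposure}

Let $R=A$ if $r$ is odd and $R=B$ if $r$ is even, so that distances between $R$ and $A$ have the parity of $r-1$. For $v\in R$ let
\[
T_v=\{a\in A:\operatorname{dist}(v,a)\le r-1\}.
\]
Since the girth is at least $2r$, distinct non-backtracking walks of length at most $r-1$ from a vertex end at distinct vertices. There are $dq^{j-1}=q^j+q^{j-1}$ such walks of each length $j\ge1$. Summing over the lengths $j\equiv r-1\pmod 2$ shows that $|T_v|=M$. The same count, started from $a\in A$, shows that $a$ lies in exactly $M$ of the sets $T_v$.

We compare the phases in $T_v$ with the phase at or next to $v$. For $v\in R$ and $a\in A$ let
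\[
\delta_v(a)=
\begin{cases}
\delta(v,a)&\text{if $r$ is odd},\\[2pt]
\frac1d\sum_{c\in N(v)}\delta(c,a)&\text{if $r$ is even}.
\end{cases}
\]
Then $\delta_v(a)\le\delta_v(a')+\delta(a',a)$ for all $a,a'\in A$. For every $c\in A$ and $U\subseteq A$ we have $H(Q_U)\le H(Q_c)+\sum_{a\in U}H(Q_a\mid Q_c)$. Taking $c=v$, or averaging over $c\in N(v)$, and using (E3), we get
\begin{equation}\label{eq:local}
H(Q_U)\le\log2+\sum_{a\in U}\bigl(K\delta_v(a)+e^{-K}\bigr).
\end{equation}

\begin{claim}\label{cla:trees}
$\sum_{v\in R}\sum_{a\in T_v}\delta_v(a)\le sMm\bar\delta$.
\end{claim}

\begin{proof}
Fix $j\le r-1$ with $j\equiv r-1\pmod2$. The pairs $(v,a)\in R\times A$ at distance $j$ correspond bijectively to the non-backtracking walks $x_0,\dots,x_j$ with $x_0\in R$. Choose such a walk uniformly. By regularity, each segment $x_i,x_{i+1},x_{i+2}$ with $x_i\in A$ is a uniform non-backtracking walk of length $2$ starting in $A$. Thus $\E\,\delta(x_i,x_{i+2})=\bar\delta$.

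If $r$ is odd, the triangle inequality gives $\E\,\delta_{x_0}(x_j)\le\frac j2\bar\delta\le s\bar\delta$. If $r$ is even, then $\E\,\delta_{x_0}(x_1)=\frac qd\bar\delta$, and so $\E\,\delta_{x_0}(x_j)\le\bigl(1+\frac{j-1}2\bigr)\bar\delta\le s\bar\delta$. Summing over all $j$, there are $Mm$ pairs in total, and the claim follows.
\end{proof}

The next claim is the only place where we use that $G$ is connected and is not a Moore graph.

\begin{claim}\label{cla:extend}
There is a partition of $A$ into sets $U_v$, $v\in R$, some of which may be empty, such that $U_v\cap T_v=\emptyset$ for all $v$ and
\[
\sum_{v\in R}\sum_{a\in U_v}\delta_v(a)\le(1+q^2)\,sMm\bar\delta .
\]
\end{claim}

\begin{proof}
Let $a\in A$. Only $M<m$ vertices of $R$ lie within distance $r-1$ of $a$. As $G$ is connected, some $v(a)\in R$ is at distance exactly $r+1$ from $a$. Let $p(a)$ be the vertex at distance $2$ from $a$ on a shortest path from $a$ to $v(a)$. Then $p(a)\in\Gamma(a)\cap T_{v(a)}$. Put $U_v=\{a:v(a)=v\}$, which is disjoint from $T_v$.

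Given $v$ and $a'$, at most $q^2$ vertices $a$ satisfy $v(a)=v$ and $p(a)=a'$, because each is reached from $a'$ by two steps that move away from $v$. By the triangle inequality and Claim~\ref{cla:trees},
\[
\sum_{a\in A}\delta_{v(a)}(a)\le\sum_{a\in A}\delta(a,p(a))+q^2\sum_{v\in R}\sum_{a'\in T_v}\delta_v(a')\le mdq\bar\delta+q^2sMm\bar\delta .
\]
The claim follows since $dq<M$ and $s\ge1$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\eta=\frac1{5(1+q^2)}$. Then
\[
\E_SH(Q_S)\le m\Bigl(\frac{\log2}{M+\eta}+\frac65\,\sigma sK\bar\delta+\sigma e^{-K}\Bigr).
\]
\end{lemma}

\begin{proof}
For each $v\in R$, give weight $1-\eta$ to $T_v$ and weight $\eta$ to $T_v\cup U_v$. Every vertex of $A$ is covered with total weight $M+\eta$. By (E1),
\[
(M+\eta)H(Q_S)\le\sum_{v\in R}\Bigl((1-\eta)H(Q_{S\cap T_v})+\eta H(Q_{S\cap(T_v\cup U_v)})\Bigr).
\]
Apply~\eqref{eq:local} to each term and average over $S$. This gives
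\begin{multline*}
(M+\eta)\,\E_SH(Q_S)\le m\log2+\sigma(M+\eta)me^{-K}\\
+\sigma K\sum_{v\in R}\Bigl(\sum_{a\in T_v}\delta_v(a)+\eta\sum_{a\in U_v}\delta_v(a)\Bigr).
\end{multline*}
By Claims~\ref{cla:trees} and~\ref{cla:extend}, the last sum over $v$ is at most $\frac65sMm\bar\delta$. Now divide by $M+\eta$.
\end{proof}

\subsection{Combining the estimates}

Average Lemma~\ref{lem:expose} over $S$, and insert Claim~\ref{cla:gain}, Claim~\ref{cla:predict}, Lemma~\ref{lem:sample} and~\eqref{eq:sigma}. We obtain
\begin{equation}\label{eq:combined}
\frac1m\log P_G(\lam)\le L+\frac{\log2}{M+\eta}+\frac{11}{5d}\,e^{-K}
+\bar\delta\left(\frac Kd\Bigl(\frac{36s}{25}+1\Bigr)-\frac{5L}{18}\right).
\end{equation}
By~\eqref{eq:hyp} we have $dL\ge2g^2\log d$. So the coefficient of $\bar\delta$ is at most $0$, provided that
\[
(g+1)\Bigl(\frac{36s}{25}+1\Bigr)\le\frac{5g^2}9 .
\]
For $g=6$ this reads $17.08\le20$. For $g\ge8$, use $s\le g/4$ to see that the left side divided by $g^2$ is at most $\frac98\bigl(\frac9{25}+\frac18\bigr)<0.546<\frac59$.

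It remains to compare the error term with the gain coming from $\eta$. Since $r\ge3$, we have $M+1\le(q+1)^{r-1}=d^{r-1}$. Therefore
\[
\frac{\log2}M-\frac{\log2}{M+\eta}=\frac{\eta\log2}{M(M+\eta)}\ge\frac{\log2}{5(1+q^2)d^{g-2}}>\frac{11}{5d^{g+2}}=\frac{11}{5d}\,e^{-K}.
\]
The strict inequality says that $d^4\log2>11(1+q^2)$. For $d=3$ it holds as $81\log2>55$. For $d\ge4$ it holds as $1+q^2\le d^2$ and $16\log2>11$. Together with~\eqref{eq:combined}, this proves~\eqref{eq:goal}.

\section{Girth at least $g-1$}\label{sec:odd}

Now let $G$ be any connected $d$-regular graph of girth at least $g-1$ on $n$ vertices, and keep the notation $q,r,L$. If $G$ is bipartite then its girth is at least $g$, and Section~\ref{sec:bip} applies unless $G$ is a Moore graph.

Suppose that $G$ is not bipartite. Its bipartite double cover $G\times K_2$ is connected and $d$-regular, with sides of size $n$. A cycle of length at most $g-2$ in $G\times K_2$ would project to a closed non-backtracking walk in $G$, and would give a cycle of length at most $g-2$ there. So $G\times K_2$ has girth at least $g$. Counting the vertices of $G$ within distance $r-1$ of a fixed vertex gives
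\[
n\ge1+d\sum_{j=0}^{r-2}q^j>M,
\]
so $G\times K_2$ is not a Moore graph. Zhao~\cite[Section~2]{Zhao} proved that $P_G(\lam)^2\le P_{G\times K_2}(\lam)$ for every graph $G$ and every $\lam\ge0$. Applying~\eqref{eq:goal} to $G\times K_2$, we find
\[
\frac2n\log P_G(\lam)\le\frac1n\log P_{G\times K_2}(\lam)<L+\frac{\log2}M ,
\]
which is~\eqref{eq:main}.

Finally, suppose that $G$ is a $(d,g)$-Moore graph, with sides $A$ and $B$ of size $M$. Counting the independent sets that lie in one side, and those that have exactly one vertex in $A$ and at least one in $B$, gives
\[
P_G(\lam)\ge2(1+\lam)^M-1+M\lam\bigl((1+\lam)^{M-d}-1\bigr).
\]
Here $M\ge2d$, while~\eqref{eq:hyp} gives $(1+\lam)^d>2$ and $M\lam\ge dL\ge1$. The last term thus exceeds $1$, and $P_G(\lam)>2(1+\lam)^M$. This is the reverse of~\eqref{eq:main}, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Proof of Theorem~\ref{thm:planes}}\label{sec:planes}

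Let $\Pi$ be a projective plane of order $q\ge512$ and let $\lam\ge1$. Write $d=q+1$, $M=q^2+q+1$ and $u=1+\lam\ge2$. We will show that
\begin{equation}\label{eq:expansion}
\Bigl|P_\Pi(\lam)-c(q,\lam)+2\lam^{14}u^{M-7d+14}F(\Pi)\Bigr|\le u^{M-7d},
\end{equation}
where $c(q,\lam)$ does not depend on $\Pi$. This implies Theorem~\ref{thm:planes}, since $\lam^{14}u^{14}>1$.

Give an independent set $I$ the weight $\lam^{|I|}$. For a set $X$ of points, let $\ell(X)$ be the number of lines that meet $X$. The independent sets with exactly $k$ points have total weight
\[
Z_k(\Pi)=\lam^k\sum_{|X|=k}u^{M-\ell(X)}.
\]
Those with exactly $k$ lines have total weight $Z_k(\Pi^*)$, where $\Pi^*$ is the dual plane. Hence
\begin{equation}\label{eq:split}
P_\Pi(\lam)=\sum_{k=0}^7\bigl(Z_k(\Pi)+Z_k(\Pi^*)\bigr)-Z_{\mathrm{small}}+Z_{\mathrm{large}},
\end{equation}
where $Z_{\mathrm{small}}$ is the weight of the independent sets with at most $7$ points and at most $7$ lines, and $Z_{\mathrm{large}}$ is the weight of those with at least $8$ of each.

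\subsection{Sets of at most seven points}

Let $J$ be a bipartite graph whose sides are labeled `points' and `lines'. Let $\hom(J)$ be the number of label-preserving homomorphisms from $J$ to the incidence graph of $\Pi$, and let $\inj(J)$ be the number of injective ones. The next lemma is in essence due to Glynn~\cite{Glynn}, and we include a proof.

\begin{lemma}\label{lem:glynn}
If one side of $J$ has at most $6$ vertices, then $\hom(J)$ and $\inj(J)$ depend only on $J$ and $q$.
\end{lemma}

\begin{proof}
We use induction on $|V(J)|$, the empty graph being trivial. The difference $\hom(J)-\inj(J)$ is a sum of terms $\inj(J')$, where $J'$ arises from $J$ by identifying some vertices with equal labels. By induction it depends only on $J$ and $q$, so it suffices to treat one of the two quantities.

If $J$ contains a $4$-cycle, then $\inj(J)=0$. Otherwise $J$ has a vertex $x$ of degree at most $2$, because a $C_4$-free bipartite graph of minimum degree at least $3$ has at least $1+3\cdot2=7$ vertices on each side. According as $x$ has degree $0$, $1$ or $2$, the number $\hom(J)$ equals
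\[
M\hom(J-x),\qquad d\hom(J-x),\qquad\text{or}\qquad\hom(J-x)+q\hom(J''),
\]
where $J''$ is $J-x$ with the two neighbors of $x$ identified. The induction hypothesis applies in each case.
\end{proof}

\begin{claim}\label{cla:seven}
For $k\le6$, the value $Z_k(\Pi)$ depends only on $k$, $q$ and $\lam$. The value $Z_7(\Pi)+\lam^{14}u^{M-7d+14}F(\Pi)$ depends only on $q$ and $\lam$.
\end{claim}

\begin{proof}
Let $\beta(0)=0$ and $\beta(x)=\binom{x-1}2$ for $x\ge1$, so that $\mathbf 1_{x\ge1}=x-\binom x2+\beta(x)$. For a set $X$ of $k$ points and a line $l$, put $x_l=|l\cap X|$. Since $\sum_lx_l=kd$ and $\sum_l\binom{x_l}2=\binom k2$, we have
\[
\ell(X)=kd-\binom k2+\sum_l\beta(x_l).
\]
As $\beta(0)=\beta(1)=\beta(2)=0$, there are numbers $c_j$, depending only on $j$ and $\lam$, such that $u^{-\beta(x)}=1+\sum_{j\ge3}c_j\binom xj$ for all integers $x\ge0$. In particular $c_3=u^{-1}-1=-\lam/u$. Expanding the product $\prod_lu^{-\beta(x_l)}$ gives
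\[
Z_k(\Pi)=\lam^ku^{M-kd+\binom k2}\sum_J\ \prod_{\text{lines }l\text{ of }J}c_{\deg_J(l)} .
\]
Here $J$ runs over the subgraphs of the incidence graph, not necessarily induced, that have exactly $k$ points and in which every line has degree at least $3$. The number of subgraphs of a given isomorphism type $J$ is $\inj(J)$ divided by the number of label-preserving automorphisms of $J$. For $k\le6$ the claim now follows from Lemma~\ref{lem:glynn}.

Let $k=7$. Each line of $J$ contains at least $3$ of the $21$ pairs of points, and no pair lies on two lines. So either $J$ has at most $6$ lines and Lemma~\ref{lem:glynn} applies, or $J$ has $7$ lines of degree $3$ that cover all pairs. In the second case $J$ is the incidence graph of a Fano subplane. These subgraphs contribute
\[
\lam^7u^{M-7d+21}(-\lam/u)^7F(\Pi)=-\lam^{14}u^{M-7d+14}F(\Pi).\qedhere
\]
\end{proof}

\subsection{The remaining sets}

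\begin{claim}\label{cla:tail}
Both $Z_{\mathrm{small}}$ and $Z_{\mathrm{large}}$ lie in $[0,u^{M-7d}]$.
\end{claim}

\begin{proof}
Let $t=\log_2d$, so that $M+1\le d^2\le u^{2t}$. At most $(M+1)^{14}$ sets contribute to $Z_{\mathrm{small}}$, each with weight at most $u^{14}$. Thus $Z_{\mathrm{small}}\le u^{28t+14}\le u^{M-7d}$.

For $Z_{\mathrm{large}}$, first consider independent sets with a point set $X$ of size $i\ge8$ and at least $i$ lines. By the Cauchy--Schwarz inequality,
\[
\ell(X)\ge\frac{(\sum_lx_l)^2}{\sum_lx_l^2}=\frac{i^2d^2}{id+i(i-1)}=\frac{id^2}{q+i}.
\]
It follows that $i\le M-\ell(X)\le q(M-i)/(q+i)$. This rearranges to $(q+i)^2\le qd^2$, so $i\le d\sqrt q-q\le q^{3/2}$. For a given $i$, the total weight of these sets is at most
\[
M^i\lam^iu^{M-id^2/(q+i)}\le u^{M-f(i)},\qquad\text{where } f(i)=\frac{id^2}{q+i}-(2t+1)i .
\]
The function $f$ is concave on $[8,q^{3/2}]$. At the endpoints we have
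\[
f(8)\ge8d-64-16t\qquad\text{and}\qquad f(q^{3/2})\ge q^{3/2}\bigl(\sqrt q-2-2t\bigr)\ge q^{3/2}\ge8d,
\]
using $q\ge512$. Hence $f\ge8d-64-16t$ on the whole interval. There are at most $d^2\le u^{2t}$ values of $i$. The sets with at least as many points as lines obey the same bound, by duality. Therefore
\[
Z_{\mathrm{large}}\le2u^{2t}u^{M-8d+64+16t}\le u^{M-8d+65+18t}\le u^{M-7d},
\]
since $d\ge65+18\log_2d$ for $d\ge513$.
\end{proof}

As $F(\Pi^*)=F(\Pi)$, equation~\eqref{eq:split} and Claims~\ref{cla:seven} and~\ref{cla:tail} give~\eqref{eq:expansion}. This proves Theorem~\ref{thm:planes}.

\begin{proof}[Proof of Corollary~\ref{cor:planes}]
A \emph{quadrangle} is a set of four points, no three collinear. The number of quadrangles depends only on the order of the plane. A quadrangle lies in exactly one Fano subplane if its three diagonal points are collinear, and in none otherwise, and each Fano subplane contains $7$ quadrangles. So $7F(\Pi)$ is the number of quadrangles with collinear diagonal points. In $\PG(2,q)$ every quadrangle has this property if $q$ is even, and none does if $q$ is odd.

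Gleason~\cite{Gleason} proved that a finite plane in which every quadrangle has collinear diagonal points is Desarguesian. For even $q$, it follows that $F(\PG(2,q))>F(\Pi)$ for every other plane $\Pi$ of order $q$. Non-Desarguesian planes of order $2^k$ exist for every $k\ge4$ (see Knuth~\cite{Knuth}). Part~(1) now follows from Theorem~\ref{thm:planes}.

For odd $q$ we have $F(\PG(2,q))=0$, and part~(2) follows from Corollary~\ref{cor:main} and Theorem~\ref{thm:planes}.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Graphs with triangles}

For $g=6$, Theorem~\ref{thm:main} and Corollary~\ref{cor:main} remain true for all $C_4$-free $d$-regular graphs. Indeed, let $G$ be such a graph, connected and not bipartite. Then $G\times K_2$ is $C_4$-free and bipartite, so it has girth at least $6$. If it were a Moore graph, any two vertices of $G$ would have exactly one common neighbor. The friendship theorem~\cite{ERS} rules this out for a regular graph of degree $d\ge3$. The argument of Section~\ref{sec:odd} then applies unchanged.

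\subsection{Conjectured extremal graphs}

In view of Corollary~\ref{cor:planes}, we propose the following form of Conjecture~\ref{conj:Moore}.

\begin{conj}\label{conj:new}
Let $d\ge3$, let $g\ge6$ be even, and suppose that a $(d,g)$-Moore graph exists. Then for every $\lam>0$, some $(d,g)$-Moore graph maximizes $\frac1{|V(G)|}\log P_G(\lam)$ over $d$-regular graphs of girth at least $g-1$.
\end{conj}

At $\lam=1$ only finitely many pairs $(d,g)$ remain, among them $(4,6)$ and $(3,8)$. For large $d$ the conjecture remains open at fugacities of order $1/d$.

A conjecture attributed to Neumann (see~\cite{Tait}) asserts that every finite non-Desarguesian plane has a Fano subplane. By Corollary~\ref{cor:planes}, it would imply that unions of the incidence graph of $\PG(2,q)$ are the only maximizers for odd prime powers $q\ge700$ and $\lam\ge1$. For even $q$ we have no candidate.

\begin{question}
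For large $k$, which projective plane of order $2^k$ has the most independent sets? Equivalently up to ties, which has the fewest Fano subplanes?
\end{question}

\begin{thebibliography}{99}

\bibitem{Biggs}
N.~Biggs. \emph{Algebraic Graph Theory}. Second edition, Cambridge University Press, 1993.

\bibitem{CJ}
S.~Cambie and J.~Jooken. Counterexamples to conjectures on the occupancy fraction of graphs. arXiv:2311.05542.

\bibitem{CGFS}
F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer. Some intersection theorems for ordered sets and graphs. \emph{Journal of Combinatorial Theory, Series A}, 43:23--37, 1986.

\bibitem{DJP}
E.~Davies, M.~Jenssen, and W.~Perkins. A proof of the Upper Matching Conjecture for large graphs. arXiv:2004.06695.

\bibitem{DJPR}
E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts. Independent sets, matchings, and occupancy fractions. \emph{Journal of the London Mathematical Society}, 96:47--66, 2017.

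\bibitem{ERS}
P.~Erd\H{o}s, A.~R\'enyi, and V.~T. S\'os. On a problem of graph theory. \emph{Studia Scientiarum Mathematicarum Hungarica}, 1:215--235, 1966.

\bibitem{FH}
W.~Feit and G.~Higman. The nonexistence of certain generalized polygons. \emph{Journal of Algebra}, 1:114--131, 1964.

\bibitem{GT}
D.~Galvin and P.~Tetali. On weighted graph homomorphisms. \emph{DIMACS Series in Discrete Mathematics and Theoretical Computer Science}, 63:97--104, 2004.

\bibitem{Gleason}
A.~M. Gleason. Finite Fano planes. \emph{American Journal of Mathematics}, 78:797--807, 1956.

\bibitem{Glynn}
D.~G. Glynn. Rings of geometries II. \emph{Journal of Combinatorial Theory, Series A}, 49:26--66, 1988.

\bibitem{HP}
D.~Hadas and R.~Peled. On the critical fugacity of the hard-core model on regular bipartite graphs. arXiv:2603.27144.

\bibitem{Kahn}
J.~Kahn. An entropy approach to the hard-core model on bipartite graphs. \emph{Combinatorics, Probability and Computing}, 10:219--237, 2001.

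\bibitem{KKLPW}
N.~Kaplan, S.~Kimport, R.~Lawrence, L.~Peilen, and M.~Weinreich. Counting arcs in projective planes via Glynn's algorithm. arXiv:1612.05246.

\bibitem{Knuth}
D.~E. Knuth. \emph{Finite Semifields and Projective Planes}. PhD thesis, California Institute of Technology, 1963.

\bibitem{PP}
G.~Perarnau and W.~Perkins. Counting independent sets in cubic graphs of given girth. \emph{Journal of Combinatorial Theory, Series B}, 133:211--242, 2018.

\bibitem{Tait}
M.~Tait. On a problem of Neumann. arXiv:1509.06587.

\bibitem{Zhao}
Y.~Zhao. The number of independent sets in a regular graph. \emph{Combinatorics, Probability and Computing}, 19:315--320, 2010.

\end{thebibliography}

\end{document}
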